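\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\nn}{\nabla}
\newcommand{\vv}{\varepsilon}
\newcommand{\LL}{\mathscr L}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Azero}{\ensuremath{({\bf A}_0)}}
\newcommand{\PU}{\ensuremath{({\bf P}_U)}}
\newcommand{\HU}{\ensuremath{({\bf H}_U)}}
\newcommand{\LU}{\ensuremath{({\bf L}_U)}}
\newcommand{\PP}{\ensuremath{({\bf P}_\Phi)}}
\newcommand{\TP}{\ensuremath{({\bf T}_\Phi)}}
\newcommand{\GP}{\ensuremath{({\bf G}_\Phi)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
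\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks

\title[Sharp conditions for $L^2$-exponential ergodicity]{Sharp conditions for $L^2$-exponential ergodicity of stochastic Hamiltonian systems with $\alpha$-stable L\'evy noises}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bao and Wang proved $L^2$-exponential ergodicity for a stochastic Hamiltonian system with $\alpha$-stable noise and Gibbs equilibrium $\e^{-U(x)-\Phi(v)}$. Their theorem needs a bound on $\nn^2U$, and for velocity tails $|v|^{-d-\beta}$ it covers only $\alpha\le\beta<2\alpha$. We determine the exact range. Under a weaker Hessian bound, and for every radial non-decreasing $\Phi\in C^2$, the system is $L^2$-exponentially ergodic if and only if $\e^{-U}$ satisfies the Poincar\'e inequality and $\e^{-\Phi(v)}=O(|v|^{-d-\alpha})$. This holds for all $d\ge1$ and $\alpha\in(0,2)$, and includes Gaussian velocities. For a large class of $\Phi$ we also remove the Hessian bound altogether: a Lyapunov-type condition on $\nn U$ suffices. For arbitrary $U$, we show that Cheeger's inequality is necessary, and that neither it nor the Poincar\'e inequality is sufficient. For $\beta<\alpha$ we obtain a polynomial rate, which is optimal when $d\ge2$.
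\medskip

\noindent\textbf{Keywords:} stochastic Hamiltonian system; $\alpha$-stable noise; hypocoercivity; Poincar\'e inequality; Cheeger inequality

\smallskip
\noindent\textbf{MSC 2020:} 60H10, 35Q84, 60G52.
\end{abstract}

\section{Introduction and Main Results}

\subsection{Background}
A particle with Hamiltonian $U(x)+\Phi(v)$ that is subject to friction and random forces is described by a degenerate stochastic differential equation: the noise enters the velocity only. Let $(P_t)_{t\ge0}$ be its semigroup and $\mu$ its invariant probability measure. The system is called \emph{$L^2$-exponentially ergodic} if there are $c,\lambda>0$ such that
\begin{equation}\label{erg}
\Var_\mu(P_tf)\le c\,\e^{-\lambda t}\Var_\mu(f),\qquad f\in L^2(\mu),\ t>0.
\end{equation}
Since functions of the position dissipate no energy, \eqref{erg} cannot be read off from a Poincar\'e inequality for $\mu$.

For Brownian noise this difficulty is resolved by hypocoercivity \cite{Villani}. H\'erau \cite{Herau} and Dolbeault, Mouhot and Schmeiser \cite{DMS} worked directly in $L^2$ with a modified norm, and their method was carried over to Kolmogorov semigroups in \cite{GS,GW}. A second approach rests on space-time inequalities of Poincar\'e--Lions type \cite{AAMN,CLW,BSWW,Dietert}. On the whole space, the Poincar\'e inequality for $\e^{-U}$ is usually combined with a condition on $\nn^2U$. This is $\|\nn^2U\|\le c(1+|\nn U|)$ in \cite{Villani,DMS}, a lower bound on $\nn^2U$ in \cite{FLL}, and $\|\nn^2U\|\le\vv|\nn U|^2+C_\vv$ for all $\vv>0$ in \cite{CHSG,CGP}.

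For jump noise, convergence in Wasserstein-type distances and in weighted total variation was obtained by coupling in \cite{BW22,PR}. Hilbert space methods were developed on the torus in \cite{AHHT} and without confinement in \cite{BDL}. The closest work to the present paper is that of Bao and Wang \cite{BW}, who proved \eqref{erg} for the confined system below. We know of no later improvement of their theorem.

\subsection{Setting}
Let $d\ge1$ and $\alpha\in(0,2)$. Let $(L_t)_{t\ge0}$ be the rotationally invariant $\alpha$-stable process with generator
\[
-(-\Delta)^{\alpha/2}h(v)=c_{d,\alpha}\,{\rm p.v.}\!\int\frac{h(v+y)-h(v)}{|y|^{d+\alpha}}\dd y .
\]
The following assumption is in force throughout the paper.
\begin{enumerate}
\item[\Azero] \emph{$U,\Phi\in C^2(\R^d)$, and $\e^{-U}$, $\e^{-\Phi}$ and $|\nn\Phi|\e^{-\Phi}$ are integrable.}
\end{enumerate}
Additive constants in $U$ and $\Phi$ play no role. We choose them so that $\mu_1=\e^{-U}\dd x$ and $\mu_2=\e^{-\Phi}\dd v$ are probability measures, and ignore them in examples. Put $\mu=\mu_1\times\mu_2$, $F=\e^{-\Phi}$ and $\jb v=(1+|v|^2)^{1/2}$. Define
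\begin{equation}\label{J}
K(y)=\frac{y}{|y|^{d+\alpha}},\qquad J(v)=-\frac{c_{d,\alpha}}{\alpha}\,{\rm p.v.}\!\int K(y)F(v-y)\dd y,\qquad b_\Phi=\e^{\Phi}J.
\end{equation}
We study the system
\begin{equation}\label{SDE}
\begin{cases}
{\rm d}X_t=\nn\Phi(V_t)\dd t,\\
{\rm d}V_t=\big(-\nn U(X_t)+b_\Phi(V_t)\big)\dd t+{\rm d}L_t.
\end{cases}
\end{equation}
If $d>2-\alpha$, then $-c_{d,\alpha}\alpha^{-1}K$ is the gradient of the Riesz kernel of order $2-\alpha$. So $b_\Phi=\e^\Phi\nn(-\Delta)^{\alpha/2-1}\e^{-\Phi}$, and \eqref{SDE} is the system of \cite{BW}; see \cite{HMW,SZTG} for the origin of such drifts. Formula \eqref{J} also makes sense when $d\le2-\alpha$. The generator of \eqref{SDE} is $\LL=\LL_0+\LL_1$, where
\[
\LL_0=\nn\Phi(v)\cdot\nn_x-\nn U(x)\cdot\nn_v,\qquad \LL_1=b_\Phi(v)\cdot\nn_v-(-\Delta_v)^{\alpha/2}.
\]
Theorem \ref{frame} shows that the solution is global for almost every starting point and that $\mu$ is invariant.

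The main result of \cite{BW} is \eqref{erg} under the following hypotheses. First, $d>2-\alpha$. Next, $U$ is smooth, $U$ and $|\nn U|$ tend to infinity, $\|\nn^2U\|\le c(1+|\nn U|)$, and
\begin{equation}\label{radial}
\liminf_{|x|\to\infty}\frac{x\cdot\nn U(x)}{|x|}>0.
\end{equation}
Finally, $\Phi\in C^3$ is radial and non-decreasing, satisfies \TP\ below, and obeys several further conditions, among them
\begin{equation}\label{old}
\|\nn\Phi\|_\infty<\infty,\qquad \sup_v|\Phi(v)-\Phi(v/2)|<\infty,\qquad\int\e^{\Phi(v)}\jb v^{-2(d+\alpha)}\dd v<\infty.
\end{equation}
For $\Phi=(d+\beta)\log\jb v$ this means $\alpha\le\beta<2\alpha$. Lighter tails are excluded, and so is the usual kinetic energy $|v|^2/2$.

\subsection{Main results}
We shall use three conditions on $U$, in different combinations.
\begin{enumerate}
\item[\PU] \emph{$\Var_{\mu_1}(h)\le C_P\,\mu_1(|\nn h|^2)$ for some $C_P$ and all $h\in C_b^1(\R^d)$.}
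\item[\HU] \emph{$\|\nn^2U\|\le\frac1{8d}|\nn U|^2+c_0$ for some $c_0$, where $\|\cdot\|$ is the operator norm.}
\item[\LU] \emph{There is a vector field $n\in C^1(\R^d;\R^d)$, with $n$ and $\nn n$ bounded, such that}
\[
\liminf_{|x|\to\infty}\big(n\cdot\nn U-\dv n\big)(x)>0.
\]
\end{enumerate}
There are likewise three conditions on $\Phi$.
\begin{enumerate}
\item[\PP] \emph{There is $C$ such that, for all bounded Borel $h$,}
\[
\Var_{\mu_2}(h)\le C\mathscr E(h),\qquad\mathscr E(h):=\iint\frac{(h(v)-h(w))^2}{|v-w|^{d+\alpha}}\dd v\,\mu_2({\rm d}w).
\]
\item[\TP] \emph{$\liminf_{|v|\to\infty}\e^{\Phi(v)}/|v|^{d+\alpha}>0$.}
\item[\GP] \emph{$|\nn\e^{-\Phi(v)}|\le C\jb v^{-d-\gamma-1}$ for some $C$ and some $\gamma\ge\alpha$, and either $\Phi$ is radial or $\gamma>1$.}
\end{enumerate}

\begin{remark}\label{rem1}
(i) Condition \eqref{radial} implies \PU\ by \cite[Corollary 1.6]{BBCG}, and it implies \LU\ with $n=x/\jb x$. In particular \LU\ holds for every convex $U$ satisfying \Azero. It places no bound on second derivatives. For instance, $U(x)=2\jb x+\int_0^{x_1}\sin(\e^s)\dd s$ satisfies \eqref{radial} and has a bounded gradient, while its Hessian is unbounded from above and from below.

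(ii) We have \GP\ $\Rightarrow$ \TP\ $\Rightarrow$ \PP. The second implication is due to \cite{WW}; see also Lemma \ref{weighted}.

(iii) If $\Phi$ is radial and non-decreasing in $|v|$, integration by parts in polar coordinates gives $\mu_2(|v||\nn\Phi|)\le d$. The last requirement in \Azero\ is then automatic.
\end{remark}

Our first theorem gives two sufficient criteria.

\begin{theorem}\label{thm1}
The system \eqref{SDE} is $L^2$-exponentially ergodic in each of the following cases:
\begin{enumerate}
\item[\rm(i)] \HU, \PU\ and \PP\ hold;
\item[\rm(ii)] \LU\ and \GP\ hold.
\end{enumerate}
\end{theorem}

The second theorem is a converse.

\begin{theorem}\label{thm2}
{\rm(i)} If \eqref{SDE} is $L^2$-exponentially ergodic, then $\mu_1$ satisfies Cheeger's inequality
\begin{equation}\label{cheeger}
\iint|h(x)-h(y)|\,\mu_1({\rm d}x)\mu_1({\rm d}y)\le C\mu_1(|\nn h|),\qquad h\in C_b^1(\R^d),
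\end{equation}
and hence \PU.

{\rm(ii)} Assume \HU, and let $\Phi$ be radial and non-decreasing in $|v|$. Then the following are equivalent:
\begin{enumerate}
\item[\rm(a)] \eqref{SDE} is $L^2$-exponentially ergodic;
\item[\rm(b)] \PU\ and \PP\ hold;
\item[\rm(c)] \PU\ and \TP\ hold.
\end{enumerate}
\end{theorem}

It is natural to hope that (a) and (b) are equivalent for every $U$, perhaps with \eqref{cheeger} in place of \PU. Both versions are false.

\begin{proposition}\label{counter}
{\rm(i)} For each $d\ge1$ there is $U\in C^\infty(\R^d)$ satisfying \PU\ such that \eqref{erg} fails for every $\alpha$ and every $\Phi$.

{\rm(ii)} Let $d=1$ and $\Phi(v)=v^2/2$. There is $U\in C^\infty(\R)$ which satisfies \eqref{cheeger}, and satisfies \LU\ except for the boundedness of $\nn n$, such that \eqref{erg} fails for every $\alpha$.
\end{proposition}

For the standard kinetic energies we obtain the following.

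\begin{corollary}\label{cor}
Suppose that $U$ satisfies either \LU, or \HU\ and \PU.
\begin{enumerate}
\item[\rm(i)] If $\Phi(v)=|v|^2/2$, or $\Phi(v)=\jb v^p$ with $p>0$, then \eqref{erg} holds.
\item[\rm(ii)] If $\Phi(v)=(d+\beta)\log\jb v$ with $\beta>0$, then \eqref{erg} holds if and only if $\beta\ge\alpha$.
\item[\rm(iii)] In {\rm(ii)}, let $\beta<\alpha$ and assume \HU\ and \PU. Then
\[
\mathcal V(t):=\sup_{\|f\|_\infty\le1}\Var_\mu(P_tf)\le Ct^{-\beta/(\alpha-\beta)},\qquad t\ge1.
\]
If $\alpha<d+\beta$, in particular if $d\ge2$, the reverse inequality holds with another positive constant.
\end{enumerate}
\end{corollary}

\begin{remark}
By Remark \ref{rem1}, Theorem \ref{thm1}(i) contains the theorem of \cite{BW}. It needs none of the conditions \eqref{old}, no symmetry or monotonicity of $\Phi$, and no restriction on the dimension. Theorem \ref{thm2}(ii) shows that, in the class of $\Phi$ considered there, the tail condition that remains cannot be weakened.

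Some questions are left open. We do not characterize \eqref{erg} for arbitrary $U$, nor for non-monotone $\Phi$. We also do not know whether \LU\ and \TP\ suffice when both \HU\ and \GP\ fail.
\end{remark}

Section \ref{sec2} constructs the semigroup and derives the estimates on which the proofs are based. Theorem \ref{thm1} is proved in Section \ref{sec3}. Section \ref{sec4} contains the necessary conditions, the counterexamples and the proof of Corollary \ref{cor}.

\section{A General Framework}\label{sec2}

Below, $c$ and $C$ are positive constants that depend only on $d,\alpha,U,\Phi$ unless otherwise stated. We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$. Fix a smooth radial $\theta:\R^d\to[0,1]$ with $\theta=1$ on $B_1$ and $\theta=0$ outside $B_2$, and put $\theta_R=\theta(\cdot/R)$.

We begin with the drift.

\begin{lemma}\label{lemJ}
{\rm(i)} $J\in C^1(\R^d;\R^d)$ and $\dv J=-(-\Delta)^{\alpha/2}F$.

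{\rm(ii)} The quantity $j(R):=R^{-1}\int_{R\le|v|\le2R}|J|\dd v$ tends to $0$ as $R\to\infty$. If $\mu_2(|v||\nn\Phi|)<\infty$, then $j(R)\le CR^{-\alpha}$ for $R\ge2$.

{\rm(iii)} If $|\nn F|\le C\jb v^{-d-\gamma-1}$ for some $\gamma>0$, then $F\le C\jb v^{-d-\gamma}$ and $|J|\le C\jb v^{1-d-\alpha}$. If moreover $\Phi$ is radial or $\gamma>1$, then
\begin{equation}\label{tang}
|J(v)\cdot\xi|\le C\jb v^{-d-\alpha}\big(|\xi|+|\xi\cdot v|\big),\qquad v,\xi\in\R^d.
\end{equation}
\end{lemma}

\begin{proof}
(i) Split $K=\theta K+(1-\theta)K$. The first part contributes a multiple of $\int(\theta K)(y)(F(v-y)-F(v))\dd y$, which is $C^1$ because $F\in C^2$. The second contributes the convolution of $F\in W^{1,1}$ with a function in $C_b^\infty$. Hence $J\in C^1$ and
\[
\dv J(v)=\frac{c_{d,\alpha}}\alpha\lim_{\vv\downarrow0}\int_{|y|>\vv}K(y)\cdot\nn_y\big(F(v-y)-F(v)\big)\dd y.
\]
Integrate by parts, using $\dv K=-\alpha|y|^{-d-\alpha}$. The boundary term on $|y|=\vv$ is $O(\vv^{2-\alpha})$ by symmetry, and the outer boundary term tends to $0$ along a sequence of radii. This gives (i).

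(ii) Since $K$ is odd, for every $\ell>0$ we have
\begin{equation}\label{split}
-\frac\alpha{c_{d,\alpha}}J(v)=\int_{|y|\le\ell}K(y)\big(F(v-y)-F(v)\big)\dd y+\int_{|y|>\ell}K(y)F(v-y)\dd y.
\end{equation}
Let $\ell\le R/2$. Integrate over $R\le|v|\le2R$, and divide the last integral at $|y|=R/2$. We obtain
\[
Rj(R)\le C\Big(\ell^{2-\alpha}\int_{|w|\ge R/2}|\nn F(w)|\dd w+\int_\ell^{R/2}s^{-\alpha}\dd s+R^{1-\alpha}\Big).
\]
The two claims follow by taking $\ell=1$ and $\ell=R/2$, respectively.

(iii) Along each ray $F$ has a limit, and this limit is $0$ for almost every ray because $F$ is integrable. Integration along rays and continuity give the bound on $F$. For the rest we may assume $|v|\ge2$. Take $\ell=|v|/2$ in \eqref{split}. The first integral is $O(|v|^{1-d-\alpha-\gamma})$ and the second is $O(|v|^{1-d-\alpha})$. If $\Phi$ is radial, then $J(v)$ is parallel to $v$, and \eqref{tang} follows.

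If $\gamma>1$, then $\mu_2$ has a first moment. Moreover $|K(v-w)-K(v)|\le C|w||v|^{-d-\alpha}$ whenever $|v-w|>|v|/2$, and $\mu_2(|w|\ge|v|/2)\le C/|v|$. So the second integral in \eqref{split} equals $K(v)+O(|v|^{-d-\alpha})$, and \eqref{tang} follows again.
\end{proof}

For $\psi\in C_b^2(\R^d)$ define
\[
\mathscr A\psi=-J\cdot\nn\psi+\mathscr S\psi,\qquad\mathscr S\psi(v)=c_{d,\alpha}\,{\rm p.v.}\!\int\frac{\psi(v+y)-\psi(v)}{|y|^{d+\alpha}}F(v+y)\dd y.
\]
If $\psi\in C_c^2(\R^d)$, Lemma \ref{lemJ}(i) gives $\mathscr A\psi=-\dv(\psi J)-(-\Delta)^{\alpha/2}(\psi F)$. For such $\psi$, and for $h\in C_b^2(\R^d)$, it follows that
\begin{equation}\label{Acomp}
\mu_2(\psi\LL_1h)=\int h\,\mathscr A\psi\dd v,\qquad\int\mathscr A\psi\dd v=0,\qquad|\mathscr A\psi(v)|\le C_\psi\jb v^{-d-\alpha}.
\end{equation}
The formal adjoint of $\LL$ in $L^2(\mu)$ is therefore $\LL^*=-\LL_0+F^{-1}\mathscr A$, where $\mathscr A$ acts on the variable $v$.

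For $\psi\in C_b^2(\R^d)$, subtract the odd term $\I_{\{|y|\le1\}}(y\cdot\nn\psi(v))F(v)|y|^{-d-\alpha}$ from the integrand of $\mathscr S\psi$. The integral becomes absolutely convergent, and its integrand is at most $C\|\psi\|_{C_b^2}$ times that of
\begin{equation}\label{Theta}
\Theta(v):=\int\frac{(1\wedge|y|^2)F(v+y)+\I_{\{|y|\le1\}}|y|\,|F(v+y)-F(v)|}{|y|^{d+\alpha}}\dd y.
\end{equation}
Since $F\in W^{1,1}$, the function $\Theta$ is integrable.

Call $\varphi\in C^1(\R^{2d})$ \emph{admissible} if $\nn_v^2\varphi$ exists and is continuous, $\varphi,\nn_v\varphi,\nn_v^2\varphi$ are bounded, and $\LL_0\varphi$ and $b_\Phi\cdot\nn_v\varphi$ belong to $L^1(\mu)$. Put $\chi_{N,R}(x,v)=\theta_N(x)\theta_R(v)$.

\begin{lemma}\label{cut}
If $\varphi$ is admissible, then
\[
\lim_{N\to\infty}\limsup_{R\to\infty}\Big(\|\LL^*(\chi_{N,R}\varphi)-\LL^*\varphi\|_1+\|\LL\chi_{N,R}\|_1\Big)=0,
\]
and $\int\mathscr A\varphi(x,v)\dd v=0$ for almost every $x$.
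\end{lemma}

\begin{proof}
We have
\[
\|\LL_0\chi_{N,R}\|_1\le CN^{-1}\mu_2(|\nn\Phi|)+CR^{-1}\sup_{B_{2N}}|\nn U|,\qquad\|b_\Phi\cdot\nn_v\chi_{N,R}\|_1\le Cj(R).
\]
Together with the Leibniz rule, this deals with all first-order terms. Next, $|(-\Delta)^{\alpha/2}\theta_R|\le CR^{-\alpha}$. Finally, dominated convergence with the bound \eqref{Theta} shows that $\mathscr S(\theta_R\varphi)\to\mathscr S\varphi$ in $L^1({\rm d}v)$, boundedly in $x$. The last assertion follows by letting $R\to\infty$ in $\int\mathscr A(\theta_R\varphi)\dd v=0$.
\end{proof}

The drift $B(x,v)=(\nn\Phi(v),b_\Phi(v)-\nn U(x))$ is $C^1$. So \eqref{SDE} has a unique strong solution $Z_t=(X_t,V_t)$ up to its explosion time $\zeta$. Put $P_tf(z)=\E_z[f(Z_t);t<\zeta]$ and
\[
\Gamma(h)(x,v)=c_{d,\alpha}\int\frac{(h(x,v+y)-h(x,v))^2}{|y|^{d+\alpha}}\dd y.
\]
The following theorem replaces all questions about cores and domains.

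\begin{theorem}\label{frame}
For almost every starting point, $\zeta=\infty$ almost surely, and $\mu$ is invariant for $(P_t)_{t\ge0}$. Let $f\in C_b^\infty(\R^{2d})$ and $u_t=P_tf$. For every admissible $\varphi$ with compact support,
\begin{equation}\label{weak}
\mu(\varphi u_t)=\mu(\varphi f)+\int_0^t\mu(u_s\LL^*\varphi)\dd s.
\end{equation}
For every admissible $\varphi\ge0$,
\begin{equation}\label{energy}
\mu(\varphi u_t^2)+\int_0^t\mu(\varphi\Gamma(u_s))\dd s\le\mu(\varphi f^2)+\int_0^t\mu(u_s^2\LL^*\varphi)\dd s.
\end{equation}
\end{theorem}

\begin{proof}
Choose vector fields $B_k\in C_c^\infty$ with $B_k\to B$ in $C^1_{\rm loc}$. Let $Z^k$ and $\LL^{(k)}$ be the solution and the generator with drift $B_k$, and put $u^k_t(z)=\E_zf(Z_t^k)$. The noise is additive, so the derivatives of $Z^k_t$ with respect to $z$ have deterministic bounds. Hence $u^k_t\in C_b^\infty$, and in the classical sense
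\[
\partial_tu^k=\LL^{(k)}u^k,\qquad\partial_t(u^k)^2=\LL^{(k)}(u^k)^2-\Gamma(u^k).
\]
By Gronwall's lemma, $Z^k_t\to Z_t$ on $\{t<\zeta\}$. If $\varphi$ is admissible with compact support and $h\in C_b^2$, integration by parts gives
\begin{equation}\label{err}
|\mu(\varphi\LL^{(k)}h)-\mu(h\LL^*\varphi)|\le\|h\|_\infty\int\big|\dv\big((B_k-B)\varphi\,\e^{-U-\Phi}\big)\big|\dd z.
\end{equation}
The last integral tends to $0$ as $k\to\infty$.

Let $f\ge0$, so that $P_tf\le\liminf_ku_t^k$. By \eqref{err} and Fatou's lemma,
\[
\mu(\chi_{N,R}P_tf)\le\mu(f)+t\|f\|_\infty\|\LL^*\chi_{N,R}\|_1.
\]
Lemma \ref{cut} with $\varphi=1$ yields $\mu(P_tf)\le\mu(f)$. This inequality extends to all non-negative Borel $f$.

Next, apply It\^o's formula up to the exit times of large balls. Since $\LL\chi_{N,R}$ is bounded, we get $P_t\chi_{N,R}=\chi_{N,R}+\int_0^tP_s\LL\chi_{N,R}\dd s$. Therefore
\[
\mu(P_t1)\ge\mu(\chi_{N,R})-t\|\LL\chi_{N,R}\|_1,
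\]
and Lemma \ref{cut} gives $\mu(P_t1)=1$. This proves non-explosion and invariance.

Now, for any $f\in C_b^\infty$, we have $u^k_t(z)\to u_t(z)$ boundedly, for all $t$ and all $z$ outside a null set. Test the two equations for $u^k$ against $\varphi$ and use \eqref{err}, together with Fatou's lemma for the term containing $\Gamma$. This gives \eqref{weak} and \eqref{energy} for compactly supported $\varphi$. For general admissible $\varphi\ge0$, apply \eqref{energy} to $\chi_{N,R}\varphi$ and use Lemma \ref{cut}.
\end{proof}

Put $D(t)^2=\mu(\Gamma(u_t))=c_{d,\alpha}\int\mathscr E(u_t(x,\cdot))\,\mu_1({\rm d}x)$. Taking $\varphi=1$ in \eqref{energy}, we obtain
\begin{equation}\label{diss}
\int_0^TD(t)^2\dd t\le\Var_\mu(f)-\Var_\mu(u_T).
\end{equation}
As $P_t$ is a contraction on $L^2(\mu)$ and $C_b^\infty$ is dense, \eqref{erg} follows once we find $T>0$ and $\kappa<1$ such that
\begin{equation}\label{goal}
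\|u_T\|_2^2\le\kappa\|f\|_2^2\qquad\text{for all $f\in C_b^\infty$ with $\mu(f)=0$.}
\end{equation}

We now introduce compactly supported velocity moments, a device taken from \cite{AAMN}. The functions $1,\partial_1\Phi,\dots,\partial_d\Phi$ are linearly independent. Indeed, if $a+\xi\cdot\nn\Phi=0$, integration against $\mu_2$ gives $a=0$. Then $F$ is constant in the direction $\xi$, which forces $\xi=0$. Hence there are $\psi_0,\dots,\psi_d\in C_c^\infty(\R^d)$ such that
\begin{equation}\label{biorth}
\mu_2(\psi_0)=1,\quad\mu_2(\psi_0\nn\Phi)=0,\qquad\mu_2(\psi_i)=0,\quad\mu_2(\psi_i\nn\Phi)=e_i\quad(1\le i\le d),
\end{equation}
where $e_1,\dots,e_d$ is the standard basis. The next lemma is an elementary form of the weighted Poincar\'e inequalities of \cite{WW,CW}.

\begin{lemma}\label{weighted}
For every bounded Borel $h$ on $\R^d$,
\[
\int\big(h(v)-\mu_2(\psi_0h)\big)^2\jb v^{-d-\alpha}\dd v\le C\mathscr E(h).
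\]
In particular, \TP\ implies \PP.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\big(h(v)-\mu_2(\psi_0h)\big)^2\le\mu_2(\psi_0^2)\int_{\operatorname{supp}\psi_0}(h(v)-h(w))^2\mu_2({\rm d}w).
\]
For $w\in\operatorname{supp}\psi_0$ we have $|v-w|\le C\jb v$, which gives the inequality. Under \TP\ we have $F\le C\jb v^{-d-\alpha}$, so the left side dominates $c\Var_{\mu_2}(h)$.
\end{proof}

For $u_t$ as in Theorem \ref{frame}, define
\[
m_i(t,x)=\mu_2\big(\psi_iu_t(x,\cdot)\big),\qquad g_t=m_0(t,\cdot),\qquad r_t=u_t-g_t,
\]
\[
\delta_t(x)^2=\int r_t(x,v)^2\jb v^{-d-\alpha}\dd v.
\]
By Lemma \ref{weighted},
\begin{equation}\label{delta}
\mu_1(\delta_t^2)\le CD(t)^2.
\end{equation}
For functions of $x$, write $\partial_i^*=-\partial_i+\partial_iU$ if $1\le i\le d$, and set $\partial_0=\partial_0^*=0$.

\begin{proposition}\label{moments}
We have $|m_i|\le C\delta$ for $1\le i\le d$. For $0\le i\le d$ there are functions $a_i,a_i',a_i''$ of $(t,x)$, each bounded in modulus by $C\delta$, such that for all $\eta\in C_c^1(\R^d)$ and almost all $t$,
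\begin{equation}\label{mom}
\frac{\rm d}{{\rm d}t}\mu_1(\eta m_i)=\mu_1(g\,\partial_i^*\eta)+\mu_1\big(-a_i\cdot\nn\eta+(a_i'\cdot\nn U+a_i'')\eta\big).
\end{equation}
Here $t\mapsto\mu_1(\eta m_i)$ is absolutely continuous.
\end{proposition}

\begin{proof}
Apply \eqref{weak} to $\varphi=\eta(x)\psi_i(v)$, for which
\[
\LL^*\varphi=-\psi_i\nn\Phi\cdot\nn\eta+\eta\,\nn U\cdot\nn\psi_i+\eta F^{-1}\mathscr A\psi_i,
\]
and insert $u=g+r$. Use \eqref{biorth}, the identity $\mu_2(\nn\psi_i)=\mu_2(\psi_i\nn\Phi)$, and $\int\mathscr A\psi_i\dd v=0$. The contribution of $g$ is then $\mu_1(g\,\partial_i^*\eta)$. The contribution of $r$ has the stated form, with
\[
a_i=\mu_2(r\psi_i\nn\Phi),\qquad a_i'=\mu_2(r\nn\psi_i),\qquad a_i''=\int r\,\mathscr A\psi_i\dd v.
\]
Also $m_i=\mu_2(r\psi_i)$ for $i\ge1$. By compactness of the supports and \eqref{Acomp}, each of these four quantities is at most $C\int|r|\jb v^{-d-\alpha}\dd v\le C\delta$ in modulus.
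\end{proof}

\begin{remark}
The argument of \cite{BW} needs $\LL_1^*\nn\Phi\in L^2(\mu_2)$. The estimate of this function involves $\e^\Phi\jb v^{-d-\alpha}$, which leads to the integral condition in \eqref{old}. In Proposition \ref{moments}, the function $\LL_1^*\psi_i$ need not be square integrable. It is only paired with $r$, and the dissipation controls $r$ with precisely the weight $\jb v^{-d-\alpha}$ that the pairing requires, however light the tail of $\mu_2$ is.
\end{remark}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

Case (i) rests on Proposition \ref{P1}, and case (ii) on Propositions \ref{P2} and \ref{P3}.

Let $H^1$ be the completion of $C_c^\infty(\R^d)$ for the norm $\mu_1(\eta^2+|\nn\eta|^2)^{1/2}$, and let $H^{-1}\supset L^2(\mu_1)$ be its dual. Since $U\in C^2$, the operator $\LL_{OD}=\Delta-\nn U\cdot\nn$ is essentially self-adjoint on $C_c^\infty(\R^d)$ in $L^2(\mu_1)$; see \cite{BKR}. We use the same symbol for its closure. The resolvent $G=(1-\LL_{OD})^{-1}$ extends to an isometry from $H^{-1}$ onto $H^1$. The following estimates are of a known type, cf.\ \cite{CHSG,CGP}.

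\begin{lemma}\label{elliptic}
Assume \HU. Then $\mu_1(|\nn U|^2\eta^2)\le C\|\eta\|_{H^1}^2$ for all $\eta\in H^1$; in particular $\mu_1(|\nn U|^2)<\infty$. Moreover, each $\partial_iG$ is bounded from $L^2(\mu_1)$ to $H^1$.
\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty$ and $A=\mu_1(|\nn U|^2\eta^2)$. Integration by parts and \HU\ give
\[
A=\mu_1(\eta^2\Delta U+2\eta\nn\eta\cdot\nn U)\le\tfrac18A+dc_0\,\mu_1(\eta^2)+\tfrac12A+2\mu_1(|\nn\eta|^2).
\]
Thus $A\le\frac{16}3\mu_1(|\nn\eta|^2)+C\mu_1(\eta^2)$. This extends to $H^1$, which contains the constants.

For $h\in C_c^\infty$, use Bochner's formula, then \HU, then the last inequality with $\eta=\partial_ih$:
\begin{align*}
\mu_1(\|\nn^2h\|_{\rm HS}^2)&=\mu_1((\LL_{OD}h)^2)-\mu_1(\nn h\cdot\nn^2U\nn h)\\
&\le\mu_1((\LL_{OD}h)^2)+\tfrac2{3d}\mu_1(\|\nn^2h\|_{\rm HS}^2)+C\mu_1(|\nn h|^2).
\end{align*}
Hence $\|\partial_ih\|_{H^1}\le C\|(1-\LL_{OD})h\|_{L^2(\mu_1)}$. Since $C_c^\infty$ is a core, the proof is complete.
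\end{proof}

The functional $I$ in the next proof is the cross term of \cite{Herau,DMS}, with the moments $m_i$ in place of the usual density and current.

\begin{proposition}\label{P1}
Assume \HU\ and \PU. For all $T>0$ and $f\in C_b^\infty$,
\[
T\Var_\mu(u_T)\le C\Var_\mu(f)+C\int_0^T\|r_t\|_2^2\dd t.
\]
\end{proposition}

\begin{proof}
We may assume $\mu(f)=0$. Write $(\cdot,\cdot)$ for the scalar product of $L^2(\mu_1)$ and for the pairing of $H^{-1}$ with $H^1$. By Lemma \ref{elliptic} and \eqref{delta}, equation \eqref{mom} extends to $\eta\in H^1$. It shows that $m_i\in W^{1,2}(0,T;H^{-1})$ and
\[
(\dot m_i,\eta)=(g,\partial_i^*\eta)+(\mathcal R_i,\eta),\qquad\|\mathcal R_i(t)\|_{H^{-1}}\le CD(t).
\]
In particular $\dot g=\mathcal R_0$.

For $1\le i\le d$ put $\xi_i=\partial_iGg$. Then
\[
\|\xi_i\|_{H^1}\le C\|u_t\|_2,\qquad\|\dot\xi_i\|_{L^2(\mu_1)}\le\|\mathcal R_0\|_{H^{-1}}\le CD.
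\]
The function $I(t)=\sum_{i=1}^d(m_i,\xi_i)$ satisfies $|I|\le C\|f\|_2^2$. Mollification in time justifies the product rule, so $I\in W^{1,1}(0,T)$ and
\[
I'=(g,-\LL_{OD}Gg)+\sum_{i=1}^d\big[(\mathcal R_i,\xi_i)+(m_i,\dot\xi_i)\big].
\]
By \PU\ and the spectral theorem, the first term is at least $(1+C_P)^{-1}\Var_{\mu_1}(g)$. The sum is at most $CD\|u_t\|_2+CD^2$ in modulus. Integrating and using \eqref{diss}, we get
\[
\int_0^T\Var_{\mu_1}(g_t)\dd t\le C\|f\|_2^2+C\|f\|_2\Big(\int_0^T\|u_t\|_2^2\dd t\Big)^{1/2}.
\]
Moreover $\|u_t\|_2^2=\Var_\mu(u_t)\le2\Var_{\mu_1}(g_t)+2\|r_t\|_2^2$. Young's inequality now gives
\[
\int_0^T\|u_t\|_2^2\dd t\le C\|f\|_2^2+C\int_0^T\|r_t\|_2^2\dd t.
\]
Since $\|u_t\|_2$ is non-increasing, the assertion follows.
\end{proof}

Without \HU, Lemma \ref{elliptic} is not available. We control large $|x|$ instead by a weight in \eqref{energy} that depends only on $n(x)\cdot v$. It is a bounded version of the term $x\cdot v$ in classical Lyapunov functions \cite{Wu}, used here in the manner of a positive commutator estimate. Its $v$-gradient is parallel to $n$. The force therefore enters only through $n\cdot\nn U$, and with a favourable sign.

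\begin{proposition}\label{P2}
Assume \LU\ and \GP. There are $\rho,C_1>0$ such that, for all $T>0$ and $f\in C_b^\infty$,
\[
\int_0^T\|u_t\|_2^2\dd t\le C_1\|f\|_2^2+C_1\int_0^T\mu_1(g_t^2\I_{B_\rho})\dd t.
\]
\end{proposition}

\begin{proof}
Put $q=n\cdot\nn U$, and choose $\rho,\kappa_0>0$ such that $q-\dv n\ge2\kappa_0$ outside $B_\rho$. The function $q$ is bounded below, and $\mu_1(q\theta_N)=\mu_1(\dv(n\theta_N))$ is bounded in $N$. So $q\in L^1(\mu_1)$. The truncation $\tilde q=q\wedge(\|\dv n\|_\infty+2\kappa_0)$ is bounded, and it still satisfies $\tilde q-\dv n\ge2\kappa_0$ outside $B_\rho$.

For $\vv>0$ define
\[
\varphi=\frac1\vv\Big(\frac\pi2-\arctan(\vv\,n\cdot v)\Big)\ge0,\qquad\omega=\frac1{1+\vv^2(n\cdot v)^2},\qquad\Xi=\sum_{i,j=1}^d\partial_i\Phi(v)\,\partial_in_j(x)\,v_j.
\]
Then $\nn_v\varphi=-\omega n$ and $\LL_0\varphi=\omega(q-\Xi)$. By \GP\ and Lemma \ref{lemJ}(iii),
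\begin{equation}\label{Fbound}
F+|v||\nn F|\le C\jb v^{-d-\alpha}.
\end{equation}
In particular $|\Xi|\le C|v||\nn\Phi|\in L^1(\mu_2)$, and integration by parts gives $\mu_2(\Xi)=\dv n$. Also $0\le1-\omega\le1\wedge(\vv^2\|n\|_\infty^2|v|^2)$. By dominated convergence, we can thus fix $\vv$ so small that
\begin{equation}\label{mean}
\mu_2\big(\omega(\tilde q-\Xi)\big)\ge\kappa_0\qquad\text{for all }x\notin B_\rho.
\end{equation}

By \eqref{tang}, $|J\cdot\nn_v\varphi|\le C\jb v^{-d-\alpha}$. Hence $\varphi$ is admissible. Dividing the integral \eqref{Theta} at $|y|=\jb v/2$ and using \eqref{Fbound}, we find $\Theta\le C\jb v^{-d-\alpha}$. Consequently $|\mathscr A\varphi|\le C\jb v^{-d-\alpha}$, uniformly in $x$. It follows that the function
\[
k:=\omega(\tilde q-\Xi)-F^{-1}\mathscr A\varphi
\]
satisfies
\[
k\le-\LL^*\varphi,\qquad|k|F\le C\jb v^{-d-\alpha}.
\]
By \eqref{mean} and Lemma \ref{cut}, we also have $\mu_2(k)\ge\kappa_0-C\I_{B_\rho}$ for almost every $x$. Writing $u^2=g^2+2gr+r^2$, we obtain
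\[
\mu_2(u^2k)\ge g^2\mu_2(k)-C|g|\delta-C\delta^2\ge\tfrac12\kappa_0g^2-Cg^2\I_{B_\rho}-C\delta^2.
\]
On the other hand, \eqref{energy} gives
\[
\int_0^T\mu(u_t^2k)\dd t\le-\int_0^T\mu(u_t^2\LL^*\varphi)\dd t\le\|\varphi\|_\infty\|f\|_2^2.
\]
Finally, $\mu_2(u^2)\le2g^2+C\delta^2$ by \eqref{Fbound}, and $\int_0^T\mu_1(\delta_t^2)\dd t\le C\|f\|_2^2$ by \eqref{diss} and \eqref{delta}. Combining these estimates proves the proposition.
\end{proof}

On a ball we follow \cite{AAMN} and use the Lions--Ne\v cas inequality (see \cite{ACM}). It states that if $Q$ is a bounded connected Lipschitz domain and $h\in L^2(Q)$ has Lebesgue average $\bar h$, then
\begin{equation}\label{necas}
\|h-\bar h\|_{L^2(Q)}\le C_Q\|\nn h\|_{H^{-1}(Q)}.
\end{equation}

\begin{proposition}\label{P3}
For all $T,\rho>0$ there is $C_{T,\rho}$ with the following property. If $f\in C_b^\infty$, and $\bar g$ is the average of $g$ over $Q=(0,T)\times B_\rho$, then
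\[
\int_0^T\mu_1\big((g_t-\bar g)^2\I_{B_\rho}\big)\dd t\le C_{T,\rho}\big(\Var_\mu(f)-\Var_\mu(u_T)\big).
\]
\end{proposition}

\begin{proof}
Replace $\eta$ by $\e^U\eta$ in \eqref{mom}. In the sense of distributions on $Q$, we get
\[
\partial_tm_i=\partial_ig+\dv a_i+(a_i'-a_i)\cdot\nn U+a_i'',\qquad0\le i\le d.
\]
The equation with $i=0$ expresses $\partial_tg$, and the others express $\partial_1g,\dots,\partial_dg$. Since $U$ and $\nn U$ are bounded on $B_\rho$, Proposition \ref{moments} gives $\|\nn_{t,x}g\|_{H^{-1}(Q)}\le C_{T,\rho}\|\delta\|_{L^2(Q)}$. Now apply \eqref{necas}, \eqref{delta} and \eqref{diss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $f\in C_b^\infty$ with $\mu(f)=0$. We verify \eqref{goal}.

(i) For each $x$ we have $|g-\mu_2(u)|^2\le\mu_2(\psi_0^2)\Var_{\mu_2}(u)$. Hence $\mu_2(r^2)\le C\Var_{\mu_2}(u)$, and \PP\ gives $\|r_t\|_2^2\le CD(t)^2$. Proposition \ref{P1} and \eqref{diss} yield $T\|u_T\|_2^2\le C\|f\|_2^2$ for all $T$. It suffices to take $T=2C$.

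(ii) Let $\rho$ and $C_1$ be as in Proposition \ref{P2}, and put $T=2C_1$. Apply that proposition to $f-\bar g$, whose moment $m_0$ is $g-\bar g$, and then use Proposition \ref{P3}. We get
\[
2C_1\big(\|u_T\|_2^2+\bar g^2\big)\le C_1\big(\|f\|_2^2+\bar g^2\big)+C_1C_{T,\rho}\big(\|f\|_2^2-\|u_T\|_2^2\big).
\]
Hence $(2+C_{T,\rho})\|u_T\|_2^2\le(1+C_{T,\rho})\|f\|_2^2$.
\end{proof}

\section{Proofs of Theorem \ref{thm2}, Proposition \ref{counter} and Corollary \ref{cor}}\label{sec4}

All the negative results come from one inequality, which is in the spirit of the conductance bounds of \cite{LS}. We shall often use the fact that $\Var_\mu(f)\ge\mu(f=0)\mu(f=1)$. Fix a smooth non-increasing function $\vartheta$ with $\vartheta=1$ on $(-\infty,0]$ and $\vartheta=0$ on $[1,\infty)$.

\begin{lemma}\label{flux}
Let $f\in C^2(\R^{2d};[0,1])$ with $\LL f\in L^1(\mu)$. Then
\begin{equation}\label{flux1}
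\Var_\mu(f)\le\Var_\mu(P_tf)+2t\|\LL f\|_1,\qquad t>0.
\end{equation}
If \eqref{erg} holds, there is $C$, independent of $f$, such that
\begin{equation}\label{flux2}
\Var_\mu(f)\le C\|\LL f\|_1.
\end{equation}
\end{lemma}

\begin{proof}
It\^o's formula with localization, together with Theorem \ref{frame}, gives $P_tf-f=\int_0^tP_s\LL f\dd s$ almost everywhere. Hence $\|P_tf-f\|_1\le t\|\LL f\|_1$. Since $f$ and $P_tf$ take values in $[0,1]$,
\[
\Var_\mu(f)-\Var_\mu(P_tf)=\mu\big((f+P_tf)(f-P_tf)\big)\le2t\|\LL f\|_1.
\]
For \eqref{flux2}, choose $t$ with $c\,\e^{-\lambda t}\le1/2$ in \eqref{erg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) Let $h\in C_b^2(\R^d)$, $s\in\R$ and $\vv>0$. Apply \eqref{flux2} to $f=\vartheta((h(x)-s)/\vv)$. Since $\LL f=\nn\Phi\cdot\nn_xf$ and $\mu_2(|\nn\Phi|)<\infty$, we get
\[
\mu_1(h\le s)\,\mu_1(h\ge s+\vv)\le C\vv^{-1}\mu_1\big(|\vartheta'((h-s)/\vv)|\,|\nn h|\big).
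\]
Integrate in $s$ and let $\vv\downarrow0$. This gives \eqref{cheeger}, which extends to $C_b^1$ by mollification.

The passage to \PU\ is Cheeger's classical argument. Let $a$ be a median of $h$. Then $(h-a)|h-a|$ has median $0$, and \eqref{cheeger} applied to this function yields
\[
\mu_1((h-a)^2)\le2C\mu_1(|h-a||\nn h|).
\]
The Cauchy--Schwarz inequality now gives \PU.

(ii) Lemma \ref{weighted} gives (c)$\Rightarrow$(b), and Theorem \ref{thm1}(i) gives (b)$\Rightarrow$(a). Assume (a). By (i), it remains to prove \TP.

Put $M(R)=\mu_2(|v|\ge R)$, and apply \eqref{flux2} to $f=\theta_R(v)$ with $R\ge2$. We have $\mu_1(|\nn U|)<\infty$ by Lemma \ref{elliptic}. We also have $j(R)\le CR^{-\alpha}$ by Remark \ref{rem1}(iii) and Lemma \ref{lemJ}(ii). Therefore
\[
M(2R)\le C\big(R^{-1}M(R)+R^{-\alpha}\big).
\]
The numbers $s_k=2^{k\alpha}M(2^k)$ thus satisfy $s_{k+1}\le C2^{-k}s_k+C$, so they are bounded. Hence $M(R)\le CR^{-\alpha}$. By monotonicity, $F(v)|v|^d\le CM(|v|/2)\le C|v|^{-\alpha}$, which is \TP.
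\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
Take $\chi\in C_c^\infty((-1,1);[0,1])$ with $\chi=1$ on $[-\frac12,\frac12]$, and put
\[
W_\pm(s)=\jb s\pm\sum_{k\ge1}k\,\chi\big(\e^k(s-2k)\big),\qquad I_k=(2k-\e^{-k},2k+\e^{-k}).
\]
So $W_+$ has thin barriers and $W_-$ has thin wells. We have $\int_{I_k}\e^{W_+}\le C\e^{2k}$ and $\int_{I_k}\e^{-W_-}\le C\e^{-2k}$. Hence, for $s\ge0$,
\begin{equation}\label{Wpm}
\int_s^\infty\e^{-W_\pm}\le C\e^{-s},\qquad\int_0^s\e^{W_\pm}\le C\e^s.
\end{equation}
The analogous bounds on the negative half-line are obvious.

(i) By Muckenhoupt's criterion \cite[Section 4.5]{BGL}, the normalized measure $\e^{-W}\dd s$ satisfies a Poincar\'e inequality if $\sup_{s>0}\int_s^\infty\e^{-W}\int_0^s\e^W<\infty$ and the same holds on the negative half-line. By \eqref{Wpm}, this applies to $W_+$. By tensorization \cite[Section 4.3]{BGL}, the potential $U(x)=W_+(x_1)+\frac12\sum_{i\ge2}x_i^2$ satisfies \PU.

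Let $h$ be a smooth function of $x_1$ that increases from $0$ to $1$ across the middle half of $I_k$. There $W_+\ge3k-1$, so $\mu_1(|\nn h|)\le C\e^{-3k}$. On the other hand $\mu_1(h=0)\mu_1(h=1)\ge c\,\e^{-2k}$. Thus \eqref{cheeger} fails, and Theorem \ref{thm2}(i) applies.

(ii) Let $U=W_-$. By \eqref{Wpm} and $U\le|x|+1$,
\[
\min\big\{\mu_1((-\infty,x)),\mu_1((x,\infty))\big\}\le C\e^{-U(x)}.
\]
Inserting $|h(x)-h(y)|\le|\int_x^y|h'||$ into the left side of \eqref{cheeger}, we see that \eqref{cheeger} holds. Next, let $n$ be a smooth function equal to $\e^{U(x)}\int_x^\infty\e^{-U}$ for $x\ge1$ and to $-\e^{U(x)}\int_{-\infty}^x\e^{-U}$ for $x\le-1$. It is bounded, and $nU'-n'=1$ for $|x|\ge1$.

To disprove \eqref{erg}, put $\vartheta_s(v)=\vartheta(v^2/2-s)$ and $\Lambda(s)=\mu_2(|\LL_1\vartheta_s|)$. We claim that $\Lambda$ is bounded on $\R$ and that $\Lambda(s)\to0$ as $s\to\infty$. The drift contributes at most $2\sup_{v^2\ge2s}|J(v)|$, and $|J|\le C\jb v^{-\alpha}$ by Lemma \ref{lemJ}(iii). The function $(-\Delta)^{\alpha/2}\vartheta_s$ is bounded by $C\jb v^2$ uniformly in $s$, and it tends to $0$ pointwise as $s\to\infty$. The claim follows by dominated convergence.

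Now set
\[
s_k(x)=2k-2-U(x),\qquad f_k(x,v)=\I_{I_k}(x)\,\vartheta_{s_k(x)}(v).
\]
Near the endpoints of $I_k$ we have $s_k\le-1$, so $f_k$ vanishes there and is smooth. It is locally a function of $U+\Phi$, whence $\LL_0f_k=0$. Recall that $\mu_1(I_k)\le C\e^{-2k}$. Also $U\ge3k/2-2$ wherever $s_k\le k/2$. Therefore
\[
\|\LL f_k\|_1=\int_{I_k}\Lambda(s_k(x))\,\mu_1({\rm d}x)\le C\e^{-2k}\sup_{s\ge k/2}\Lambda(s)+C\e^{-5k/2}=o(\e^{-2k}).
\]
On the middle half of $I_k$ we have $U\le k+2$. For $k\ge5$ it follows that $f_k=1$ there whenever $|v|\le1$. So $\Var_\mu(f_k)\ge c\,\e^{-2k}$, and \eqref{flux2} fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The functions $\Phi$ in (i), and those in (ii) with $\beta\ge\alpha$, satisfy \GP\ and hence \PP. For them, \eqref{erg} follows from Theorem \ref{thm1}. From now on, $\Phi=(d+\beta)\log\jb v$ with $\beta<\alpha$.

\emph{Lower bound.} Assume \PU. Then $\mu_1(\e^{\epsilon|x|})<\infty$ for some $\epsilon>0$; see \cite[Section 4.4]{BGL}. H\"older's inequality gives $\mu_1(\e^{aU})<\infty$ for every $a\in(0,1)$. Fix $\sigma\in(\beta,\alpha]$ with $\sigma<d+\beta$. For large $R$ put
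\[
\varrho(x)=R\,\e^{-U(x)/(d+\beta)},\qquad f(x,v)=\vartheta\big(\jb v/\varrho(x)-1\big).
\]
This is a function of $U+\Phi$, so $\LL_0f=0$.

If $\varrho(x)\le1/2$, then $f(x,\cdot)=0$. Otherwise $\|\nn_v^if\|\le C\varrho^{-i}$ for $i=1,2$, and $\nn_vf$ is supported in $\{\varrho\le\jb v\le2\varrho\}$. By Lemma \ref{lemJ}(iii), we then have $\mu_2(|\LL_1f|)\le C\varrho^{-\alpha}\le C\varrho^{-\sigma}$. Hence
\[
\|\LL f\|_1\le CR^{-\sigma}\mu_1\big(\e^{\sigma U/(d+\beta)}\big)\le CR^{-\sigma}.
\]
For $|x|\le1$, the quantity $\varrho(x)$ is comparable to $R$. So $\Var_\mu(f)\ge cR^{-\beta}$, and \eqref{flux1} gives $\mathcal V(t)\ge cR^{-\beta}-CtR^{-\sigma}$. Choose $R$ to be a large multiple of $t^{1/(\sigma-\beta)}$. We obtain
\begin{equation}\label{lower}
\mathcal V(t)\ge c\,t^{-\beta/(\sigma-\beta)},\qquad t\ge1.
\end{equation}
Now \eqref{erg} would imply \PU\ by Theorem \ref{thm2}(i), and so would contradict \eqref{lower}. This proves (ii). If $\alpha<d+\beta$, we may take $\sigma=\alpha$, which gives the lower bound in (iii).

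\emph{Upper bound.} We use a weak Poincar\'e argument in the spirit of \cite{GW}. Assume \HU\ and \PU, and let $f\in C_b^\infty$ with $|f|\le1$. Then $|r_t|\le C$. Dividing the velocity integral at $|v|=R\ge1$ and using \eqref{delta}, we get
\[
\|r_t\|_2^2\le CR^{\alpha-\beta}D(t)^2+CR^{-\beta}.
\]
Proposition \ref{P1} and \eqref{diss} yield
\[
\Var_\mu(P_tf)\le C_2t^{-1}R^{\alpha-\beta}\Var_\mu(f)+C_2R^{-\beta}.
\]
By approximation, this holds for all Borel $f$ with $|f|\le1$.

Put $\nu=\beta/(\alpha-\beta)$. For large $t$, choose $R$ so that $C_2R^{\alpha-\beta}=2^{-\nu-1}t$, and apply the last inequality with $P_tf$ in place of $f$. This gives
\[
(2t)^\nu\mathcal V(2t)\le\tfrac12t^\nu\mathcal V(t)+C.
\]
Since $\mathcal V\le1$, iteration shows that $t^\nu\mathcal V(t)$ is bounded.
\end{proof}

\end{document}
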